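\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\avg}{avg}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\sqrt{-1}}

\title{Integrability of complete Ricci-flat almost K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complete Ricci-flat almost K\"ahler four-manifold is K\"ahler. No assumption is made at infinity. In every dimension we reach the same conclusion if the volume growth is Euclidean, or is of order less than $16/3$, or if the curvature decays faster than quadratically. The proofs rest on Liouville theorems for a differential inequality of the form $\Delta f\ge cf^2+(\text{divergence})$ satisfied by the squared norm of $\nabla J$.
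\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{almost K\"ahler} if $\omega=g(J\cdot,\cdot)$ is closed. It is K\"ahler if and only if $\nabla J=0$. Goldberg \cite{Go} conjectured that compact almost K\"ahler Einstein manifolds are K\"ahler, and Sekigawa \cite{Se} proved this when the scalar curvature is nonnegative.

Can ``compact'' be replaced by ``complete'' in Sekigawa's theorem? By Myers' theorem, this is the following problem.

\medskip
\noindent\textbf{Problem.} \emph{Is every complete Ricci-flat almost K\"ahler manifold K\"ahler?}
\medskip

The statement is false locally: Nurowski and Przanowski \cite{NP} found an incomplete Ricci-flat counterexample in dimension four. For negative Einstein constant there are complete counterexamples in every even dimension greater than four \cite{ADM}. Gibbons and Hashimoto \cite[\S6.2]{GH} raised the possibility of a complete Ricci-flat counterexample, and asked whether resolving a certain singular four-dimensional example produces one.

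\subsection*{Previous results}
The strongest results on the Problem that I know of are due to Ghosh \cite{Gh}. He gave a positive answer for asymptotically locally Euclidean (ALE) and asymptotically locally flat (ALF) four-manifolds. In dimension $n>4$ he treated ALE manifolds of order $\tau>\frac23(n-4)$ that also satisfy $|\nabla^2J|=O(r^{-2(n-1)/3})$, and ALF manifolds under analogous conditions. Nguyen, Ning and Pusey-Nazzaro \cite{NNP} proved integrability for complete almost K\"ahler four-manifolds with $\Ric\ge0$ that contain a line. Xie \cite{Xie} solved the corresponding problem for gradient shrinking Ricci solitons, by an argument that uses the positivity of the soliton constant.

\subsection*{New results}
Throughout, $M$ is connected and has real dimension $n=2m\ge4$. We fix $o\in M$, write $B_r$ for the ball of radius $r$ about $o$ and $V(r)$ for its volume, and put $\avg_r u=V(r)^{-1}\int_{B_r}u$.

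The first theorem settles the Problem in dimension four.

\begin{thm}\label{A}
Every complete Ricci-flat almost K\"ahler four-manifold is K\"ahler. More generally, a complete Ricci-flat almost K\"ahler manifold of any dimension is K\"ahler if $\liminf_{r\to\infty}r^{-\alpha}V(r)<\infty$ for some $\alpha<16/3$.
\end{thm}

In particular, the complete four-dimensional example asked for in \cite{GH} does not exist. Equivalently, on a complete oriented Ricci-flat four-manifold, every closed self-dual two-form of constant length is parallel.

\begin{thm}\label{B}
In every dimension, a complete Ricci-flat almost K\"ahler manifold with Euclidean volume growth, $\lim_{r\to\infty}r^{-n}V(r)>0$, is K\"ahler.
\end{thm}

Here no curvature bound is assumed, the tangent cones at infinity may be singular, and nothing is assumed about $J$ at infinity. Theorem \ref{B} is deduced from a gap theorem that needs no hypothesis on volume.

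\begin{thm}\label{C}
There are constants $\varepsilon_n,C_n>0$ such that every complete Ricci-flat almost K\"ahler $n$-manifold that is not K\"ahler satisfies
\[
\varepsilon_n\le\limsup_{r\to\infty}\,r^2\avg_r|\nabla J|^2\le C_n .
\]
In particular, a complete Ricci-flat almost K\"ahler manifold with $\avg_r|\Rm|=o(r^{-2})$ is K\"ahler.
\end{thm}

Together these theorems cover Ricci-flat ALE and ALF manifolds of every dimension and every positive order, with no decay condition on $J$.

I do not solve the Problem in full for $n\ge6$. A counterexample would need volume growth that is $o(r^n)$ but faster than $r^\alpha$ for every $\alpha<16/3$, and it would have to satisfy the bounds in Theorem \ref{C}. Nothing is claimed about negative Einstein constant.

\subsection*{Method}
The idea comes from the work of Hasanis, Savas-Halilaj and Vlachos \cite{HSV} on minimal hypersurfaces in $\mathbb R^4$. They take the tensor that measures the failure of a distribution to be parallel. The Codazzi equations show that its squared norm $f$ satisfies $\Delta f\ge2f^2$. Completeness and a lower Ricci bound then force $f=0$, by the Liouville theorem of Cheng and Yau \cite{CY}. No decay hypothesis is needed, because the quadratic term supplies the decay.

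We apply this scheme to $f=\frac18|\nabla J|^2$, with the Bianchi identities in place of the Codazzi equations. The pointwise form of Sekigawa's formula, due to Apostolov, Dr\u aghici and Moroianu \cite{ADM}, gives
\[
\Delta f+4\dv P\ge\tfrac5m f^2 ,
\]
where $P$ is the product of $\nabla J$ with a component $y$ of the curvature. The divergence term rules out the maximum principle, and the work lies in controlling it.

Section \ref{s:id} derives the local identities. In Section \ref{s:A} we absorb the divergence term in an integral version of the Cheng--Yau argument, which proves Theorem \ref{A}. In Sections \ref{s:y} and \ref{s:C} we show that $y$ satisfies an elliptic equation containing no uncontrolled curvature, and deduce that $P$ is on average of order $f^{3/2}$. This proves Theorem \ref{C}. In Section \ref{s:B} we show that Euclidean volume growth makes the radial part of $P$ negligible, which proves Theorem \ref{B}.

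We use $\Delta=\dv\nabla$. Except in Section \ref{s:B}, the constant $C$ and the constants in $O(\cdot)$ depend only on $n$.

\section{Local identities}\label{s:id}

In this section $(M,g,J)$ is any Ricci-flat almost K\"ahler manifold. Identities of this type go back to \cite{Gr,Se,ADM}; see also the survey \cite{AD}. We derive the ones we need, since their exact coefficients matter.

\subsection*{Notation}
Extend all tensors complex linearly. Let $e_1,\dots,e_m$ be a local frame of $T^{1,0}M$ with $g(e_i,\bar e_j)=\delta_{ij}$. Indices $i$ and $\bar i$ stand for $e_i$ and $\bar e_i$, and repeated indices are summed. The squared norm of a tensor is the sum of the squared moduli of all its components.

Put $\eta_X=\frac12J\nabla_XJ$. The connection $D=\nabla-\eta$ preserves $g$ and $J$, and $\eta_X$ is skew and interchanges $T^{1,0}$ and $T^{0,1}$. The form $\nabla_X\omega$ has no $(1,1)$-part, and $(\nabla_X\omega)_{jk}=2\ii\,g(\eta_Xe_j,e_k)$. Thus $d\omega=0$ says that
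\[
\eta_{\bar i}e_j=0,\qquad \eta_ie_j=a_{ijk}\bar e_k,\qquad a_{ijk}=-a_{ikj},\qquad a_{ijk}+a_{jki}+a_{kij}=0 .
\]
We use the last relation in the form
\begin{equation}\label{cyc}
a_{ikl}=a_{kil}-a_{lik}.
\end{equation}
The torsion of $D$ sends $(e_i,e_j)$ to $a_{kij}\bar e_k$ and $(e_i,\bar e_j)$ to $0$.

Since $\eta_i\bar e_i+\eta_{\bar i}e_i=0$, the connections $D$ and $\nabla$ give the same divergence on one-forms. For a $(1,0)$-form $Z$ we write
\[
\dv Z:=\re D_{\bar i}Z_i .
\]
This is the Riemannian divergence of the real one-form $\re Z$. For a real function $u$ we have $\dv\partial u=\frac12\Delta u$ and $|\nabla u|^2=2|\partial u|^2$.

Let $R_{XYZU}=g(([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})Z,U)$. Let $\rho_{XY}=R_{\bar iiXY}$, which is an imaginary two-form. Define
\begin{gather*}
f=|a|^2=\tfrac18|\nabla J|^2,\qquad A_{i\bar j}=a_{ikl}\bar a_{jkl},\qquad \Gamma_{i\bar j}=a_{kil}\bar a_{kjl},\\
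w_{ijkl}=R_{ijkl},\qquad y_{kl}=\rho_{kl},\\
W_i=w_{ijkl}\bar a_{jkl},\qquad P_i=a_{ikl}\bar y_{kl}=2a_{kil}\bar y_{kl},\qquad h_i=D_{\bar j}y_{ij},\\
Q=|w|^2+|y|^2+|A|^2+4|\Gamma|^2 .
\end{gather*}
The Hermitian matrices $A$ and $\Gamma$ are nonnegative and have trace $f$. Hence
\begin{equation}\label{Qlow}
Q\ge|w|^2+|y|^2+\tfrac5mf^2 .
\end{equation}

\subsection*{Curvature}
We have $R(X,Y)=R^D(X,Y)+(d^D\eta)(X,Y)+[\eta_X,\eta_Y]$. Only the middle term interchanges types. Therefore
\begin{equation}\label{curv}
w_{ijkl}=D_ia_{jkl}-D_ja_{ikl},\qquad R_{\bar ijkl}=D_{\bar i}a_{jkl},\qquad R_{\bar i\bar jkl}=\bar a_{pij}a_{pkl}.
\end{equation}
The last formula is Gray's identity \cite{Gr}.

The equation $\Ric_{kl}=0$ says that $R_{\bar jkjl}=D_{\bar j}a_{kjl}$ is skew in $k,l$. With \eqref{cyc} this gives
\begin{equation}\label{diva}
y_{kl}=D_{\bar j}a_{jkl}=2D_{\bar j}a_{kjl}.
\end{equation}
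The equation $\Ric_{k\bar l}=R_{\bar ik\bar li}+R_{ik\bar l\bar i}=0$ and the first Bianchi identity give
\begin{equation}\label{rho}
R_{k\bar ii\bar l}=R_{ik\bar i\bar l}=\Gamma_{k\bar l},\qquad
\rho_{k\bar l}=-R_{ik\bar i\bar l}-R_{k\bar ii\bar l}=-2\Gamma_{k\bar l}.
\end{equation}
In particular $f\le C|\Rm|$.

\begin{lemma}\label{l:id}
The following identities hold:
\begin{gather}
\dv(2W+P)=Q,\label{I}\\
\partial f=h+W-P,\label{II}\\
\dv(h+\tfrac12P)=0,\label{III}\\
t_{jkl}:=D_jy_{kl}+D_ky_{lj}+D_ly_{jk}=O(f^{3/2}).\label{IV}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Ric=0$, the curvature tensor is divergence free:
\begin{equation}\label{divR}
(\nabla_jR)_{\bar jXYZ}+(\nabla_{\bar j}R)_{jXYZ}=0 .
\end{equation}

\emph{Proof of \eqref{I} and \eqref{IV}.} The second Bianchi identity gives
\[
(\nabla_iR)_{\bar ijkl}+(\nabla_{\bar i}R)_{jikl}+(\nabla_jR)_{i\bar ikl}=0 .
\]
By \eqref{divR}, this becomes $2(\nabla_{\bar i}R)_{ijkl}+(\nabla_jR)_{\bar iikl}=0$. Substituting $\nabla=D+\eta$, we find
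\[
(\nabla_{\bar i}R)_{ijkl}=D_{\bar i}w_{ijkl},\qquad(\nabla_jR)_{\bar iikl}=D_jy_{kl}-c_{jkl},
\]
where, by \eqref{curv} and \eqref{rho},
\[
c_{jkl}=a_{jip}R_{\bar i\bar pkl}+a_{jkp}\rho_{\bar pl}+a_{jlp}\rho_{k\bar p}
=A_{j\bar q}a_{qkl}+2\Gamma_{l\bar p}a_{jkp}+2\Gamma_{k\bar p}a_{jpl}.
\]
The cyclic sum of $(\nabla_jR)_{\bar iikl}$ over $j,k,l$ vanishes by the second Bianchi identity. This proves \eqref{IV}.

We have also shown that $2D_{\bar i}w_{ijkl}+D_jy_{kl}=c_{jkl}$. Contract this with $\bar a_{jkl}$. The right side becomes $|A|^2+4|\Gamma|^2$. By \eqref{curv} and \eqref{diva}, the left side becomes
\[
2D_{\bar i}W_i-2w_{ijkl}\overline{D_ia_{jkl}}+\overline{D_{\bar j}P_j}-y_{kl}\overline{D_{\bar j}a_{jkl}}
=2D_{\bar i}W_i+\overline{D_{\bar j}P_j}-|w|^2-|y|^2 .
\]
Taking real parts proves \eqref{I}.

\emph{Proof of \eqref{II}.} Write $\partial f=S+T$, with $S_i=(D_ia_{jkl})\bar a_{jkl}$ and $T_i=a_{jkl}\overline{D_{\bar i}a_{jkl}}$. By \eqref{cyc} and \eqref{diva},
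\[
D_j\Gamma_{i\bar j}=(D_ja_{ikl})\bar a_{kjl}+(D_ja_{lik})\bar a_{kjl}+\tfrac14P_i .
\]
Skew-symmetrizing in $k,l$, the first term equals $\frac12(D_ja_{ikl})\bar a_{jkl}=\frac12(S_i-W_i)$. Skew-symmetrizing in $j,l$, the second equals $\frac12w_{jlik}\bar a_{kjl}=\frac12W_i$. Hence $D_j\Gamma_{i\bar j}=\frac12S_i+\frac14P_i$.

Using $\rho_{\bar j\bar p}=-\bar y_{jp}$ and $R_{\bar ji\bar k\bar p}=-\overline{D_{\bar i}a_{jkp}}$, we now compute
\begin{align*}
(\nabla_jR)_{\bar ji\bar kk}&=2D_j\Gamma_{i\bar j}-a_{jip}\rho_{\bar j\bar p}-a_{jkp}R_{\bar ji\bar k\bar p}=S_i+P_i+T_i,\\
(\nabla_{\bar j}R)_{ji\bar kk}&=D_{\bar j}y_{ji}-\bar a_{jkp}R_{jipk}=-h_i-W_i .
\end{align*}
These add up to zero by \eqref{divR}, which proves \eqref{II}.

\emph{Proof of \eqref{III}.} Let $\sigma=y+\bar y$, a real two-form. Up to sign, the value of $d^*\sigma$ on $e_i$ is
\[
(\nabla_{\bar j}\sigma)_{ij}+(\nabla_j\sigma)_{i\bar j}=h_i-a_{jip}\bar y_{pj}=h_i+\tfrac12P_i .
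\]
So \eqref{III} is the identity $d^*d^*\sigma=0$.
\end{proof}

By \eqref{II} and \eqref{III}, $\dv(\partial f-W+\frac32P)=0$. Adding $2$ times and $\frac23$ times this equation to \eqref{I} gives, respectively,
\begin{gather}
\Delta f+4\dv P=Q,\label{main1}\\
\dv\bigl(\tfrac23\partial f+Z\bigr)=Q,\qquad Z:=\tfrac43W+2P.\label{main2}
\end{gather}
Formula \eqref{main1} is the Ricci-flat case of the identity in \cite{ADM}. The variant \eqref{main2} allows a larger range of test functions, by way of the bound
\begin{equation}\label{Z}
|Z|\le2f^{1/2}Q^{1/2}.
\end{equation}
To prove it, choose the frame at a point so that $|Z|=|Z_1|$, and put $\beta=A_{1\bar1}$. Then $|P_1|^2\le\beta|y|^2$. Since $w$ is skew in its first two indices, $|W_1|^2\le\frac12(f-\beta)|w|^2$. Thus $|Z|\le2\sqrt{f-\beta}\,|w|+2\sqrt\beta\,|y|$, and \eqref{Z} follows from the Cauchy--Schwarz inequality.

\section{Integral estimates and the proof of Theorem \ref{A}}\label{s:A}

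From now on $M$ is complete. If $M$ is compact, integrating \eqref{main1} gives $f=0$. So we assume that $M$ is noncompact. We use the following standard facts, valid on complete manifolds with $\Ric\ge0$.

\begin{enumerate}
\item[(F1)] (Bishop--Gromov.) $V(r)\le Cr^n$, and $V(\lambda r)\le\lambda^nV(r)$ for $\lambda\ge1$.
\item[(F2)] (Cheeger--Colding \cite{CC}.) For each $r>0$ there is $\zeta_r\in C_c^\infty(B_{2r})$ with $0\le\zeta_r\le1$, $\zeta_r=1$ on $B_r$, and $r|\nabla\zeta_r|+r^2|\Delta\zeta_r|\le C$.
\item[(F3)] (Saloff-Coste \cite{SC}.) Let $\chi=n/(n-2)$. For Lipschitz $u$ with compact support in $B_r$,
\[
(\avg_r|u|^{2\chi})^{1/\chi}\le C\avg_r(r^2|\nabla u|^2+u^2).
\]
\item[(F4)] (Li--Yau estimates \cite{LY}.) The heat kernel $H_t=H(o,\cdot,t)$ satisfies $H_t\ge C^{-1}V(\sqrt t)^{-1}$ on $B_{\sqrt t}$, and
\[
H_t+\sqrt t\,|\nabla H_t|\le CV(\sqrt t)^{-1}e^{-d(o,\cdot)^2/(Ct)}\quad\text{on }M.
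\]
\end{enumerate}

Since $f=|a|^2$ with $a$ smooth, $f^p$ is locally Lipschitz for $p\ge\frac12$. The function $f^{p-1}|\nabla f|^2$, defined to be $0$ where $f=0$, is locally bounded.

\begin{lemma}\label{l:cacc}
Let $\frac12\le p<\frac23$. There is a constant $C_p$, depending only on $n$ and $p$, such that for every compactly supported Lipschitz function $\zeta\ge0$ and every $r>0$,
\begin{gather}
\int\zeta^2\bigl(f^pQ+f^{p-1}|\nabla f|^2\bigr)\le C_p\int|\nabla\zeta|^2f^{1+p},\label{cacc}\\
\int_{B_r}f^{2+p}\le C_p\,r^{-4-2p}\,V(r).\label{KO}
\end{gather}
\end{lemma}

\begin{proof}
Put $x_1=(f^pQ)^{1/2}$ and $x_2=(f^{p-1}|\partial f|^2)^{1/2}$. Multiply \eqref{main2} by $\zeta^2f^p$, integrate by parts, and use \eqref{Z}. This gives
\[
\int\zeta^2\Bigl(x_1^2-2p\,x_1x_2+\frac{2p}3x_2^2\Bigr)\le C\int\zeta|\nabla\zeta|f^{(1+p)/2}(x_1+x_2).
\]
The quadratic form on the left is positive definite, because $p^2<2p/3$. The Cauchy--Schwarz inequality now gives \eqref{cacc}.

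Take $\zeta=\zeta_r^{2+p}$. By \eqref{Qlow}, \eqref{cacc} and H\"older's inequality,
\[
\int(\zeta_r^2f)^{2+p}\le\frac{C_p}{r^2}\int(\zeta_r^2f)^{1+p}
\le\frac{C_p}{r^2}\Bigl(\int(\zeta_r^2f)^{2+p}\Bigr)^{\frac{1+p}{2+p}}V(2r)^{\frac1{2+p}} .
\]
With (F1), this proves \eqref{KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $p\in[\frac12,\frac23)$ with $4+2p>\alpha$. The right side of \eqref{KO} tends to zero along a sequence $r\to\infty$, so $f\equiv0$. When $n=4$, the volume hypothesis holds with $\alpha=4$ by (F1).
\end{proof}

For the other two theorems we only use $p=\frac12$. Put
\[
E=f^{1/2}Q+f^{-1/2}|\nabla f|^2,\qquad v=(|y|^2+f^2)^{3/4}.
\]
The function $v$ controls the divergence term in \eqref{main1}:
\begin{equation}\label{Pv}
|P|\le f^{1/2}|y|\le v .
\end{equation}
For $u\ge0$ define
\[
\M_r(u)=\sup_{s\ge r}\avg_su ,
\]
which is nonincreasing in $r$.

\begin{lemma}\label{l:avg}
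For all $r>0$,
\begin{gather}
\M_r(f)\le Cr^{-2},\qquad\M_r(Q)\le Cr^{-4},\qquad\M_r(v)\le Cr^{-3},\label{univ}\\
\M_r(E)\le Cr^{-2}\M_r(f)^{3/2}.\label{E}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{KO}, $\M_r(f^{5/2})\le Cr^{-5}$. This gives the first bound and shows that $\M_r(f^{3/2})$ is finite. Multiplying \eqref{main1} by $\zeta_s^2$ and integrating, we get
\[
\int\zeta_s^2Q\le\int f\Delta\zeta_s^2+C\int\zeta_s|\nabla\zeta_s|f^{1/2}|y|
\le\frac12\int\zeta_s^2Q+\frac C{s^2}\int_{B_{2s}}f .
\]
This gives the second bound. The third follows from $v\le CQ^{3/4}$.

Apply (F3) on $B_{2s}$ to $\zeta_sf^{3/4}$, and use \eqref{cacc} and (F1). For $s\ge r$ this gives
\[
(\avg_sf^{3\chi/2})^{1/\chi}\le C\avg_{2s}f^{3/2}\le C\M_r(f^{3/2}).
\]
Now interpolate $L^{3/2}$ between $L^1$ and $L^{3\chi/2}$ on $B_s$, and take the supremum over $s\ge r$. For some $\theta=\theta(n)\in(0,1)$ we obtain
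\[
\M_r(f^{3/2})^{2/3}\le C\,\M_r(f)^\theta\bigl(\M_r(f^{3/2})^{2/3}\bigr)^{1-\theta}.
\]
Hence $\M_r(f^{3/2})\le C\M_r(f)^{3/2}$. Finally, \eqref{cacc} gives $\M_r(E)\le Cr^{-2}\M_r(f^{3/2})$, which proves \eqref{E}.
\end{proof}

\section{A differential inequality for $v$}\label{s:y}

Let $\Delta_D=D_{\bar j}D_j+D_jD_{\bar j}$ be the connection Laplacian of $D$. We have no bound on the full curvature tensor. The point of the next lemma is that the equation for $y$ involves only quantities that we have already estimated.

\begin{lemma}\label{l:y}
There are a smooth $\Lambda^{2,0}$-valued one-form $\Phi$ and a $(2,0)$-form $\Psi$ such that
\[
\Delta_Dy=\operatorname{tr}_gD\Phi+\Psi,\qquad|\Phi|^2\le Cf^{1/2}E,\qquad|\Psi|\le Cf|y| .
\]
\end{lemma}

\begin{proof}
Put $K_{k\bar jl\bar p}=g(R^D(e_k,\bar e_j)e_l,\bar e_p)$, so that $K_{k\bar jl\bar p}=R_{k\bar jl\bar p}+O(f)$. The torsion of $D$ has no $(1,1)$-part. Commuting derivatives therefore gives
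\[
D_{\bar j}D_ky_{lj}=D_kh_l+K_{k\bar jl\bar p}\,y_{pj}+K_{k\bar jj\bar p}\,y_{lp}.
\]
Since $y$ is skew, only the part of $K_{k\bar jl\bar p}$ that is skew in $\bar j,\bar p$ contributes to the second term. By the first Bianchi identity and \eqref{curv},
\[
R_{k\bar jl\bar p}-R_{k\bar pl\bar j}=R_{kl\bar j\bar p}=O(f).
\]
In the third term, $K_{k\bar jj\bar p}=O(f)$ by \eqref{rho}. Hence $D_{\bar j}D_ky_{lj}=D_kh_l+O(f|y|)$. Applying $D_{\bar j}$ to the definition of $t$ in \eqref{IV}, we obtain
\[
D_{\bar j}D_jy_{kl}=D_{\bar j}t_{jkl}-D_kh_l+D_lh_k+O(f|y|).
\]
Also $K_{j\bar jl\bar p}=O(f)$ by \eqref{rho}, so $D_jD_{\bar j}y=D_{\bar j}D_jy+O(f|y|)$. Therefore
\[
\Delta_Dy_{kl}=2D_{\bar j}t_{jkl}+2D_j(\delta_{jl}h_k-\delta_{jk}h_l)+O(f|y|).
\]
This has the stated form, with $|\Phi|\le C(|t|+|h|)$. By \eqref{Qlow}, \eqref{II} and \eqref{IV},
\[
|\Phi|^2\le C(|\nabla f|^2+fQ)=Cf^{1/2}E.\qedhere
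\]
\end{proof}

\begin{lemma}\label{l:v}
For every nonnegative $\varphi\in C_c^\infty(M)$,
\[
-\int v\,\Delta\varphi\le C\int\bigl(E\varphi+v^{1/2}E^{1/2}|\nabla\varphi|\bigr).
\]
\end{lemma}

\begin{proof}
Regard $u=(y,f)$ as a section of the real Euclidean bundle $\Lambda^{2,0}\oplus\mathbb R$, with the metric connection induced by $D$. Put $\hat\Phi=(\Phi,df)$ and $\hat\Psi=(\Psi,0)$. By Lemma \ref{l:y},
\[
\Delta_Du=\operatorname{tr}_gD\hat\Phi+\hat\Psi,\qquad|\hat\Phi|^2\le Cf^{1/2}E .
\]
For $\delta>0$ let $U=(|u|^2+\delta)^{1/2}$ and $z=U^{-1/2}u$. Then
\[
Dz=U^{-1/2}\bigl(Du-\tfrac12U^{-2}\langle u,Du\rangle u\bigr).
\]
It follows that $\langle Du,Dz\rangle\ge\frac12U^{-1/2}|Du|^2$ and $|Dz|\le U^{-1/2}|Du|$. Since $\frac23\,dU^{3/2}=\langle Du,z\rangle$, we obtain
\begin{align*}
\tfrac23\Delta U^{3/2}&=\langle Du,Dz\rangle+\dv\langle\hat\Phi,z\rangle-\langle\hat\Phi,Dz\rangle+\langle\hat\Psi,z\rangle\\
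&\ge\dv\langle\hat\Phi,z\rangle-\tfrac12U^{-1/2}|\hat\Phi|^2-CU^{-1/2}f|y|^2\\
&\ge\dv\langle\hat\Phi,z\rangle-CE .
\end{align*}
The last step uses $U\ge f$. For the same reason, $|\langle\hat\Phi,z\rangle|\le U^{1/2}|\hat\Phi|\le CU^{3/4}E^{1/2}$. Multiply by $\varphi$, integrate by parts, and let $\delta\to0$. Since $U^{3/2}\to v$ locally uniformly, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s:C}

We need a mean value inequality with error terms.

\begin{lemma}\label{l:mv}
Let $u,k_0,k_1\ge0$ be locally bounded measurable functions whose averages over $B_s$ remain bounded as $s\to\infty$. Suppose that $\M_s(u)\to0$ as $s\to\infty$, and that
\[
-\int u\,\Delta\varphi\le\int\bigl(k_0\varphi+k_1|\nabla\varphi|\bigr)\qquad\text{for all }0\le\varphi\in C_c^\infty(M).
\]
Then for every $r>0$,
\[
\M_r(u)\le C\int_r^\infty\bigl(s\,\M_s(k_0)+\M_s(k_1)\bigr)\,ds .
\]
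\end{lemma}

\begin{proof}
Summing the upper bound in (F4) over dyadic annuli and using (F1), we get, for any $k\ge0$,
\begin{equation}\label{heat}
\int k\,\bigl(H_t+\sqrt t\,|\nabla H_t|\bigr)\le C\M_{\sqrt t}(k).
\end{equation}
For $L>r$ let $\varphi=\int_{r^2}^{L^2}H_t\,dt$, so that $\Delta\varphi=H_{L^2}-H_{r^2}$. The functions $\varphi$, $|\nabla\varphi|$ and $\Delta\varphi$ have Gaussian decay, while the integrals of $u,k_0,k_1$ over balls grow polynomially. We may therefore apply the hypothesis to $\zeta_s\varphi$ and let $s\to\infty$. By \eqref{heat} and the lower bound in (F4), this gives
\[
C^{-1}\avg_ru\le\int uH_{r^2}\le C\M_L(u)+C\int_{r^2}^{L^2}\bigl(\M_{\sqrt t}(k_0)+t^{-1/2}\M_{\sqrt t}(k_1)\bigr)\,dt .
\]
Let $L\to\infty$ and substitute $t=s^2$. This proves the bound for $\avg_ru$. The bound is nonincreasing in $r$, so it also holds for $\M_r(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
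The upper bound is contained in \eqref{univ}. For the lower bound, suppose that $f\not\equiv0$. The continuous function $r\mapsto r\avg_rf$ is positive for large $r$, and it tends to zero by \eqref{univ}. So it attains a positive maximum on every half-line $[r_*,\infty)$ with $r_*>0$. Let $r_0\ge r_*$ be a maximum point, and put $\lambda=r_0\avg_{r_0}f>0$. By this choice and \eqref{E},
\begin{equation}\label{sel}
\M_s(f)\le\lambda/s,\qquad\M_s(E)\le C\lambda^{3/2}s^{-7/2}\qquad(s\ge r_0).
\end{equation}

First apply Lemma \ref{l:mv} to $u=v$. Its hypotheses hold by Lemmas \ref{l:avg} and \ref{l:v}. For $s\ge r\ge r_0$ we have $\M_s(v^{1/2}E^{1/2})\le\M_r(v)^{1/2}\M_s(E)^{1/2}$. Hence \eqref{sel} gives
\begin{align*}
\M_r(v)&\le C\int_r^\infty\bigl(\lambda^{3/2}s^{-5/2}+\M_r(v)^{1/2}\lambda^{3/4}s^{-7/4}\bigr)\,ds\\
&\le C(\lambda/r)^{3/2}+C\M_r(v)^{1/2}(\lambda/r)^{3/4}.
\end{align*}
Since $\M_r(v)$ is finite, we conclude that
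\begin{equation}\label{vbound}
\M_r(v)\le C(\lambda/r)^{3/2}\qquad(r\ge r_0).
\end{equation}

Next, \eqref{main1}, \eqref{Pv} and $Q\ge0$ give $-\int f\Delta\varphi\le C\int v|\nabla\varphi|$ for all $0\le\varphi\in C_c^\infty(M)$. Apply Lemma \ref{l:mv} to $u=f$ and use \eqref{vbound}:
\[
\avg_{r_0}f\le C\int_{r_0}^\infty(\lambda/s)^{3/2}\,ds\le C\lambda^{3/2}r_0^{-1/2}=Cr_0(\avg_{r_0}f)^{3/2}.
\]
Thus $r_0^2\avg_{r_0}f\ge C^{-2}$. Since $r_0\ge r_*$ and $r_*$ was arbitrary, the lower bound follows. The last assertion of the theorem follows from $f\le C|\Rm|$.
\end{proof}

Pointwise decay $|\Rm|=o(d(o,\cdot)^{-2})$ also implies that $M$ is K\"ahler. Indeed, $f$ is then $o(r^{-2})$ on $B_{2r}\setminus B_r$, which contains the support of $\nabla\zeta_r$. So \eqref{cacc} and \eqref{Qlow} give $\avg_rf^{5/2}=o(r^{-5})$, and Theorem \ref{C} applies.

\section{Proof of Theorem \ref{B}}\label{s:B}

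Assume that $M$ has Euclidean volume growth. Constants may now depend on $M$. By Theorem \ref{C}, it suffices to prove
\begin{equation}\label{goal}
\int_{B_r}f=o(r^{n-2})\qquad(r\to\infty).
\end{equation}

We use the following theorem of Colding and Minicozzi \cite{CM1,CM2}, valid on complete manifolds with $\Ric\ge0$, $n\ge3$ and Euclidean volume growth. Let $G$ be the minimal positive Green function with pole $o$. After multiplying $G$ by a suitable constant, the function $b=G^{1/(2-n)}$ satisfies $b/d(o,\cdot)\to1$ at infinity, and
\begin{equation}\label{CM}
\int_{\{r/2\le b\le4r\}}\Bigl(\bigl||\nabla b|^2-1\bigr|^2+|\nabla^2b^2-2g|^2\Bigr)=o(r^n).
\end{equation}
We set $b(o)=0$. By the Cheng--Yau gradient estimate \cite{CY}, $|\nabla b|\le C$ outside $B_1$. Since $G$ is harmonic, $\dv(b^{1-n}\nabla b)=0$ away from $o$.

Put
\[
\xi=b\nabla b,\qquad\mathcal E=\nabla\xi-\mathrm{Id},\qquad N_r=\{r\le b\le2r\}.
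\]
Write $\xi^ke_k$ for the $(1,0)$-part of $\xi$, and put
\[
\Gamma(\xi)=\Gamma_{k\bar l}\,\xi^k\overline{\xi^l}=\sum_{p,q}|a_{pkq}\xi^k|^2 .
\]

\medskip
\noindent\emph{Step 1: $\int_{N_r}\Gamma(\xi)=o(r^n)$.}
Let $X_1,\dots,X_n$ be a real orthonormal frame. Then
\[
\sum_\nu(\nabla_{X_\nu}\mathcal E)(JX_\nu)=\sum_\nu\nabla^2_{X_\nu,JX_\nu}\xi=\ii\,R(\bar e_i,e_i)\xi .
\]
Only the $(1,1)$-part of $\rho$ contributes to $\rho(\xi,J\xi)$. So \eqref{rho} gives
\[
\sum_\nu g\bigl((\nabla_{X_\nu}\mathcal E)(JX_\nu),J\xi\bigr)=\ii\,\rho(\xi,J\xi)=-4\Gamma(\xi).
\]
Let $\psi=\psi_0(b/r)$, where $\psi_0\in C_c^\infty((\frac12,4))$ is nonnegative and equals $1$ on $[1,2]$. Multiply the last identity by $\psi$ and integrate by parts to remove the derivative from $\mathcal E$. On the support of $\psi$ we have $|\xi|\le Cr$, $|\nabla\psi|\le C/r$ and $|\nabla\xi|\le\sqrt n+|\mathcal E|$. Hence
\[
\int_{N_r}\Gamma(\xi)\le C\int_{\{r/2\le b\le4r\}}|\mathcal E|\bigl(1+|\mathcal E|+rf^{1/2}\bigr).
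\]
Over this region, $\int|\mathcal E|^2=o(r^n)$ by \eqref{CM}, and $\int r^2f=O(r^n)$ by \eqref{univ}. The claim follows from the Cauchy--Schwarz inequality.

\medskip
\noindent\emph{Step 2: the radial part of $P$ is small.}
We have
\[
|P(\xi)|=2|\xi^ia_{kil}\bar y_{kl}|\le2\Gamma(\xi)^{1/2}|y| .
\]
By \eqref{univ}, $\int_{N_r}|y|^2=O(r^{n-4})$. With Step 1, this gives $\int_{N_r}|P(\xi)|=o(r^{n-2})$. Summing over the regions $N_{2^jr}$ for $j\ge0$, we obtain
\begin{equation}\label{flux}
\int_{\{b\ge r\}}b^{-n}|P(\xi)|=o(r^{-2}).
\end{equation}

\medskip
\noindent\emph{Step 3: conclusion.}
For regular values $r$ of $b$, define
\[
I(r)=r^{1-n}\int_{\{b=r\}}f|\nabla b| .
\]
Integrating \eqref{main1} over $\{b<r\}$ shows that the outward flux of $df+4\re P$ through $\{b=r\}$ is nonnegative. For regular values $r<s$, the divergence theorem and the coarea formula therefore give
\begin{equation}\label{mono}
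I(s)-I(r)=\int_{\{r<b<s\}}b^{1-n}\langle\nabla f,\nabla b\rangle\ge-4\int_{\{b\ge r\}}b^{-n}|P(\xi)| .
\end{equation}
By the coarea formula and \eqref{univ},
\begin{equation}\label{coarea}
\int_r^{2r}s^{n-1}I(s)\,ds=\int_{N_r}f|\nabla b|^2=O(r^{n-2}).
\end{equation}
Hence $I(s)\to0$ along some sequence of regular values $s\to\infty$. Passing to this limit in \eqref{mono} and using \eqref{flux}, we get $I(r)=o(r^{-2})$.

The equality in \eqref{coarea} now gives $\int_{N_r}f|\nabla b|^2=o(r^{n-2})$. Moreover, by \eqref{Qlow}, \eqref{univ} and \eqref{CM},
\[
\int_{N_r}f\,\bigl|1-|\nabla b|^2\bigr|\le\Bigl(\int_{N_r}f^2\Bigr)^{1/2}\Bigl(\int_{N_r}\bigl|1-|\nabla b|^2\bigr|^2\Bigr)^{1/2}=o(r^{n-2}).
\]
Thus $\int_{N_r}f=o(r^{n-2})$. Since $n>2$ and $b/d(o,\cdot)\to1$, summing over dyadic regions gives \eqref{goal}. This proves Theorem \ref{B}. \qed

\end{document}
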